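\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nl}[1]{\|#1\|_{L^2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Invertibility of random submatrices]{Invertibility of random submatrices via an orthogonal splitting of Walsh expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real $n\times p$ matrix whose unit columns have coherence at most a small multiple of $1/\log p$. Chr\'etien and Darses proved, with explicit constants, that $s$ columns sampled uniformly from $X$ are nearly orthonormal with high probability, for $s$ up to order $p/(\|X\|^2\log p)$. We give a short elementary proof of their theorem, with no decoupling and no matrix concentration inequality. It rests on Gershgorin's bound and on one orthogonal splitting of the Walsh expansion of a random vector. The same proof removes the factor $\log p$ from the condition on $s$.
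\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem statement}

Let $X\in\R^{n\times p}$, $p\ge2$, have columns $X_1,\ldots,X_p$ of unit Euclidean norm. We write $\|X\|$ for its operator norm and
\[
\mu=\mu(X):=\max_{j\ne j'}|X_j^tX_{j'}|
\]
for its coherence. Choose $T$ uniformly among the subsets of $\{1,\ldots,p\}$ with $s$ elements, and form the submatrix $X_T=(X_j)_{j\in T}$. The problem is to bound
\[
\bP\left(\|X_T^tX_T-\Id\|\ge r\right)
\]
in terms of $\mu$, $\|X\|$, $s$ and $p$. Such quasi-isometry estimates are used in sparse recovery and in high-dimensional regression, where they replace the Restricted Isometry Property by hypotheses that can be computed from $X$.

The question goes back to Bourgain and Tzafriri \cite{BT87}. Tropp \cite{TroppCond,TroppNorms} obtained moment bounds from decoupling and the Non-Commutative Khintchine inequality, and Cand\`es and Plan \cite{CP} derived from them the tail bound needed in their study of the Lasso. Chr\'etien and Darses \cite{CD} reached much better constants. After passing to independent selectors, they prove a tail-decoupling inequality from a fourth-moment estimate for Rademacher chaos. They then apply the Matrix Chernoff inequality \cite{TroppUser} three times and tune two auxiliary thresholds.

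The later proofs known to us have the same architecture. Ruetz and Schnass \cite{RS} extend it to non-uniform sampling. Schnass \cite{Schnass} treats a model that rejects coherent pairs of columns, keeping the decoupling step and using Freedman's inequality three times. For uniform sampling, the resulting conditions in terms of $\|X\|$ allow $s$ of order $p/(\|X\|^2\log p)$.

Random submatrices of proportional size appear in the paving theorem of Bourgain and Tzafriri \cite{BT91}, which Tropp \cite{TroppPaving} reproved using Khintchine inequalities. That result concerns matrices of norm one whose entries are at most $(\log p)^{-1-\gamma}$, with $\gamma>0$.

\subsection{Our contribution}

We prove the main theorem of \cite{CD}, with its constants, by a direct moment estimate. Consider a random vector that is supported on the selected indices and is a polynomial of low degree in the selectors. We split it into two orthogonal parts. The first has sparse Walsh coefficients, so $X$ is nearly isometric on it by Gershgorin's bound. The second carries exactly a fraction $s/p$ of the squared norm, so the crude bound $\|X\|$ suffices for it. Iterating this observation bounds the trace moments.

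Of the proof in \cite{CD} we keep only the passage to independent selectors, which follows \cite{CP} and is reproved below. Apart from basic linear algebra and probability, the only fact we quote is the value of the median of a binomial law. The argument also shows that $s$ may be of order $p/\|X\|^2$ under the same coherence condition.

The biased Walsh basis and the coordinate averaging operators are standard \cite[Chapter 8]{OD}. It is also a known idea to compute moments by letting a random matrix act on a space of polynomials graded by degree. Heidary \cite{Heidary} uses it for sparse subspace embeddings, and the underlying scalar construction appears in Accardi and Bo\.zejko \cite{AB}. Our addition is the splitting \eqref{split} and its use in Lemma \ref{step}. We know of no earlier source for this argument or for Theorem \ref{main2}.

\subsection{Additional notations}

The Euclidean norm is $\|\cdot\|_2$, and $e_1,\ldots,e_p$ is the canonical basis of $\R^p$. For $S\subset\{1,\ldots,p\}$, the matrix $D_S$ is the diagonal projection onto the coordinates in $S$. We set
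\[
H=X^tX-\Id .
\]
Since $\|X\|\ge1$ and the eigenvalues of $H$ lie in $[-1,\|X\|^2-1]$, we have $\|H\|\le\|X\|^2$. Since $H$ is symmetric, with zero diagonal and entries bounded by $\mu$, Gershgorin's bound gives
\begin{equation}\label{gersh}
\|D_SHD_S\|\le k\mu\qquad\text{for all integers $k\ge 0$ and all } |S|\le k+1 .
\end{equation}

The selectors $\delta_1,\ldots,\delta_p$ are independent $0$--$1$ variables with mean $\delta\in(0,1)$. We put
\[
R=\mathrm{diag}(\delta_1,\ldots,\delta_p),\qquad \theta=\sqrt\delta\,\|X\| .
\]
By a \emph{random vector} we mean a vector-valued function of the selectors. For random vectors $f,g$ of the same dimension, $\ip fg=\E\,f^tg$ and $\nl f^2=\ip ff$.

\section{Preliminary results}

\subsection{On Walsh expansions of random vectors}

By independence, the $2^p$ functions
\[
\chi_S=\prod_{j\in S}\frac{\delta_j-\delta}{\sqrt{\delta(1-\delta)}},\qquad S\subset\{1,\ldots,p\},
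\]
are orthonormal, so they form a basis of the real functions of the selectors. Every random vector $f$ in $\R^p$ therefore has a unique expansion with deterministic coefficients $\hat f(S)\in\R^p$, and Parseval's identity holds:
\[
f=\sum_S\chi_S\,\hat f(S),\qquad \ip fg=\sum_S\hat f(S)^t\hat g(S).
\]
We say that $f$ has \emph{degree at most $k$} if its coordinates are polynomials of degree at most $k$ in the selectors. In that case $\hat f(S)=0$ for $|S|>k$, because $\chi_S$ is orthogonal to any monomial that omits one of the $\delta_j$, $j\in S$.

The same set $\{1,\ldots,p\}$ indexes both the selectors and the coordinates of $f$. We can thus cut each coefficient $\hat f(S)$ along its own index $S$, and write $f=Pf+Qf$ with
\begin{equation}\label{split}
Pf=\sum_S\chi_S\,D_S\hat f(S),\qquad Qf=\sum_S\chi_S\,D_{S^c}\hat f(S).
\end{equation}
By Parseval's identity, $P$ and $Q$ are complementary orthogonal projections.

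\begin{lemm}\label{walsh}
Let $f,g$ be random vectors in $\R^p$.
\begin{enumerate}
\item[(i)] If $f$ and $g$ have degree at most $k+1$, then
\[
|\ip{Pg}{HPf}|\le k\mu\,\nl f\nl g,\qquad \nl{XPf}\le\sqrt{1+k\mu}\,\nl f .
\]
\item[(ii)] If $Rf=f$, then $\nl{Qf}=\sqrt\delta\,\nl f$. In particular, $\nl{XQf}\le\theta\nl f$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) As $H$ is deterministic, Parseval's identity gives
\[
\ip{Pg}{HPf}=\sum_{|S|\le k+1}\hat g(S)^t\,D_SHD_S\,\hat f(S).
\]
The first bound follows from \eqref{gersh} and the Cauchy--Schwarz inequality. It implies the second, since $\nl{XPf}^2=\nl{Pf}^2+\ip{Pf}{HPf}$.

(ii) Let $\E_j$ denote the average over $\delta_j$ alone. It fixes $\chi_S$ if $j\notin S$ and annihilates $\chi_S$ if $j\in S$. Hence the $j$-th coordinate of $Qf$ is
\[
(Qf)_j=\sum_{S\not\ni j}\chi_S\,\hat f(S)_j=\E_jf_j .
\]
Since $Rf=f$, the coordinate $f_j$ vanishes when $\delta_j=0$. So $f_j=\delta_jh_j$, where $h_j$ is a function of the other selectors. Then $(Qf)_j=\delta h_j$ and
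\[
\E\,(Qf)_j^2=\delta^2\,\E\,h_j^2=\delta\,\E\,f_j^2 .
\]
It remains to sum over $j$.
\end{proof}

\subsection{A Poissonization inequality}

The next comparison is standard; see \cite{CP,CD,RS}. We use the following classical fact \cite[Theorem 3.2]{JS}: if a binomial variable $N$ has an integer mean $s$, then $s$ is a median of $N$, so that $\bP(N\ge s)\ge1/2$.

\begin{lemm}\label{poisson}
Let $1\le s<p$ and $\delta=s/p$. For every $r>0$,
\[
\bP\left(\|X_T^tX_T-\Id\|\ge r\right)\le2\,\bP\left(\|RHR\|\ge r\right).
\]
\end{lemm}

\begin{proof}
Let $T_m$ consist of the first $m$ terms of a uniform random ordering of $\{1,\ldots,p\}$, and let $\phi(m)=\bP(\|D_{T_m}HD_{T_m}\|\ge r)$. The left-hand side above is $\phi(s)$. Passing to a submatrix cannot increase the norm, so $\phi$ is nondecreasing. Given $N=\sum_j\delta_j$, the set $\{j:\delta_j=1\}$ is uniform among the sets of size $N$. Therefore
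\[
\bP(\|RHR\|\ge r)=\E\,\phi(N)\ge\phi(s)\,\bP(N\ge s)\ge\phi(s)/2 .\qedhere
\]
\end{proof}

\section{Main results}

\subsection{Singular-value concentration theorems}

In both statements, $X\in\R^{n\times p}$ has unit columns, $s$ is a positive integer and $T$ is a uniform random subset of $\{1,\ldots,p\}$ of size $s$. The first is Theorem 3.1 of \cite{CD}, without its full-rank assumption, which is not needed.

\begin{theo}[Chr\'etien and Darses]\label{main1}
Suppose that, for some $r\in(0,1)$ and $\alpha\ge1$,
\begin{equation}\label{hyp1}
\mu(X)\le\frac{r}{2(1+\alpha)\log p},\qquad
s\le\frac{r^2}{4(1+\alpha)e^2}\ \frac{p}{\|X\|^2\log p}.
\end{equation}
Then
\[
\bP\left(\|X_T^tX_T-\Id\|\ge r\right)\le\frac{216}{p^\alpha}.
\]
\end{theo}

We deduce it from a stronger statement.

\begin{theo}\label{main2}
Suppose that, for some $r\in(0,1)$ and $L>0$,
\begin{equation}\label{hyp2}
\mu(X)\le\frac r{2L},\qquad s\le\frac{r^2}{324}\ \frac p{\|X\|^2}.
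\end{equation}
Then
\[
\bP\left(\|X_T^tX_T-\Id\|\ge r\right)\le9\,s\,e^{-L}.
\]
\end{theo}

\subsection{Remarks on the constants}

Take $L=(1+\alpha)\log p$. The two coherence conditions are then identical, and we check in Section \ref{proofs} that \eqref{hyp1} implies \eqref{hyp2}. As $s\le p/324$, the constant $216$ can be replaced by $1/36$.

For the values $r=1/2$ and $\alpha=2\log2$ used for comparison in \cite{CD}, the upper limits on $s$ in \eqref{hyp1} and \eqref{hyp2} are, respectively, about
\[
3.5\times10^{-3}\,\frac{p}{\|X\|^2\log p}
\qquad\text{and}\qquad
7.7\times10^{-4}\,\frac p{\|X\|^2}.
\]

The order $r^2p/\|X\|^2$ cannot be improved in general. Indeed, let $X$ be an equiangular tight frame with $p=2n$, so that $p/\|X\|^2=n$ and every off-diagonal entry of $H$ has square $1/(2n-1)$. Each column of $X_T^tX_T-\Id$ has squared norm $(s-1)/(2n-1)$. Thus $\|X_T^tX_T-\Id\|\ge r$ for every $T$ once $s\ge1+2r^2n$.

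\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{proofs}

Both theorems come from the following moment bound, which is proved in Section \ref{proofmoment}. For an integer $k\ge1$, set
\[
\rho_k=k\mu+2\theta\sqrt{1+k\mu}+\theta^2 .
\]

\begin{prop}\label{moment}
For every integer $k\ge1$,
\[
\E\,\|RHR\|^{2k}\le\delta p\,\rho_k^{2k}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $L\ge3/2$, since otherwise $9se^{-L}>1$. Take $\delta=s/p$, which is less than $1$, and $k=\lfloor2L/3\rfloor\ge1$. By \eqref{hyp2}, $k\mu\le r/3$ and $\theta\le r/18$. As $r<1$, it follows that
\[
\frac{\rho_k}r\le\frac13+\frac19\sqrt{\frac43}+\frac1{324}<0.47<e^{-3/4}.
\]
Lemma \ref{poisson}, Markov's inequality and Proposition \ref{moment} now give
\[
\bP\left(\|X_T^tX_T-\Id\|\ge r\right)\le2s\left(\frac{\rho_k}r\right)^{2k}\le2s\,e^{-3k/2}\le2e^{3/2}s\,e^{-L},
\]
and $2e^{3/2}<9$.
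\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $L=(1+\alpha)\log p$. Since $s$, $\alpha$ and $\|X\|$ are at least $1$ and $r<1$, the second condition in \eqref{hyp1} forces $p/\log p\ge8e^2>59$. But $x/\log x<46$ on $[2,250]$, so $p>250$. Hence $L>11$ and $4e^2L>324$, which shows that \eqref{hyp2} holds. By Theorem \ref{main2}, the probability is at most
\[
\frac{9s}{p^{1+\alpha}}\le\frac1{36\,p^\alpha}\le\frac{216}{p^\alpha}.\qedhere
\]
\end{proof}

\section{Proof of the moment bound}\label{proofmoment}

\subsection{One multiplication by $RH$}

Let $V_k$ be the space of random vectors $f$ in $\R^p$ that have degree at most $k$ and satisfy $Rf=f$.

\begin{lemm}\label{step}
If $f\in V_k$, then $RHf\in V_{k+1}$ and $\nl{RHf}\le\rho_k\nl f$.
\end{lemm}

\begin{proof}
Let $g=RHf$. Multiplication by $H$ does not raise the degree, multiplication by $R$ raises it by at most one, and $R^2=R$. Hence $g\in V_{k+1}$, and
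\[
\nl g^2=\ip{Rg}{Hf}=\ip g{Hf}.
\]
Now split $f$ and $g$ as in \eqref{split}. The ranges of $P$ and $Q$ are orthogonal, so $H$ may be replaced by $X^tX$ in the two mixed terms:
\[
\nl g^2=\ip{Pg}{HPf}+\ip{XPg}{XQf}+\ip{XQg}{XPf}+\ip{Qg}{HQf}.
\]
Both parts of Lemma \ref{walsh} apply to $f$ and to $g$. By that lemma and the Cauchy--Schwarz inequality, the four terms are at most $\nl f\nl g$ times, respectively,
\[
k\mu,\qquad\theta\sqrt{1+k\mu},\qquad\theta\sqrt{1+k\mu},\qquad\delta\|H\| .
\]
Since $\delta\|H\|\le\theta^2$, we obtain $\nl g^2\le\rho_k\nl f\nl g$.
\end{proof}

\subsection{Proof of Proposition \ref{moment}}

For each $i$, the random vector $Re_i=\delta_ie_i$ lies in $V_1$ and $\nl{Re_i}=\sqrt\delta$. Moreover $(RHR)^ke_i=(RH)^kRe_i$. Applying Lemma \ref{step} $k$ times, we get
\[
\nl{(RHR)^ke_i}\le\rho_k\cdots\rho_1\sqrt\delta\le\rho_k^k\sqrt\delta .
\]
Finally, $RHR$ is symmetric and the operator norm is at most the Frobenius norm, so
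\[
\E\,\|RHR\|^{2k}=\E\,\|(RHR)^k\|^2\le\sum_{i=1}^p\nl{(RHR)^ke_i}^2\le\delta p\,\rho_k^{2k}.
\]
This is the bound of Proposition \ref{moment}. \qed

\end{document}
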